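\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
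\newtheorem{remark}[theorem]{Remark}

\title[Derivations for KMS-Symmetric Semigroups]{An Elementary Approach to Derivations for KMS-Symmetric Quantum Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Vernooij and Wirth that the $L^2$ generator of a uniformly continuous KMS-symmetric quantum Markov semigroup is the square of an inner derivation into a correspondence, and that this derivation is unique. The proof uses basic modular theory and one contour integral. In particular, it avoids the Christensen--Evans theorem: the implementing vector is obtained from a bounded monotone function of one real variable. The representation of unbounded generators is included.
\end{abstract}

\maketitle

\section{Introduction}

Quantum Markov semigroups model the dissipative evolution of open quantum systems, and they serve as the heat semigroups of noncommutative analysis. Much of their theory is concerned with the form of their generators. For matrix algebras this was determined by Lindblad \cite{Lin76} and by Gorini, Kossakowski and Sudarshan \cite{GKS76}. Christensen and Evans \cite{CE79} treated bounded generators on general von Neumann algebras, by way of a deep theorem on the innerness of derivations.

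A semigroup that is symmetric with respect to a state also acts on the GNS Hilbert space, and one can ask whether its generator there factors like a Laplacian, as $\delta^\ast\delta$ with a derivation $\delta$. Cipriani and Sauvageot \cite{CS03} proved this for traces, and Wirth \cite{Wir22,Wir24} for GNS-symmetric semigroups, which commute with the modular group. KMS-symmetric semigroups need not commute with it. For them, Park \cite{Par00,Par05} constructed Dirichlet forms as integrals of squared twisted commutators along the modular group, and Ko \cite{Ko07} gave an integral representation of bounded generators. The factorization itself is due to Vernooij and Wirth \cite{VW23}. Their sequel \cite{VW26} refines it to a characterization of bounded quantum Dirichlet forms, taking the central tool of \cite{VW23}, the $\cV$-transform, as a prerequisite.

The purpose of this article is a simpler proof of the main theorem of \cite{VW23}, which reads as follows (Theorems \ref{thm:existence}, \ref{thm:inner} and \ref{thm:unique} below). Here $M$ is a von Neumann algebra with a faithful normal state $\phi$, the vector $\Omega=\phi^{1/2}\in L^2(M)$ represents $\phi$, and $\cL_2$ is the generator of the semigroup induced on $L^2(M)$.

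\begin{theorem*}
Let $(\Phi_t)$ be a KMS-symmetric quantum Markov semigroup on $M$ for which $\cL_2$ is bounded, as is the case if $(\Phi_t)$ is uniformly continuous. Then
\begin{equation*}
    \cL_2=\delta^\ast\delta
\end{equation*}
for a bounded operator $\delta$ from $L^2(M)$ to a correspondence $\cH$ with an anti-unitary involution $\cJ$, where
\begin{enumerate}[\indent (a)]
    \item $\cJ(x\eta y)=y^\ast(\cJ\eta)x^\ast$ for $x,y\in M$ and $\eta\in\cH$,
    \item $\cJ\delta=\delta J$,
    \item $\delta(x\Omega y)=x\,\delta(\Omega y)+\delta(x\Omega)\,y$ for $x,y\in M$,
    \item the vectors $\delta(a)x$ with $a\in L^2(M)$, $x\in M$ span a dense subspace of $\cH$.
\end{enumerate}
There is a vector $\xi\in\cH$ with $\norm\xi^2\leq\frac12\norm{\cL_2}$ such that
\begin{equation*}
    \delta(a)=x\xi-\xi y\qquad\text{whenever }a=x\Omega=\Omega y\text{ with }x,y\in M.
\end{equation*}
Any two such triples $(\cH,\cJ,\delta)$ that satisfy (a)--(d) and have the same $\delta^\ast\delta$ are isomorphic.
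\end{theorem*}

In the Hilbert algebra notation of \cite{VW23}, the vectors $a=x\Omega$ and $b=\Omega y$ have $\pi_l(a)=x$, $J\pi_r(b)^\ast J=y$ and $ab=x\Omega y$. Thus (c) and the formula for $\delta(a)$ are exactly the Leibniz rule and the innerness stated there. The bound on $\xi$ is a by-product of our proof. The second theorem of \cite{VW23}, on unbounded generators, is recovered as Theorem \ref{thm:unbounded}.

The original proof has three analytic parts. Existence depends on the fact that the $\cV$-transform preserves Markov operators and Markov generators, which is shown with dual cones, the Phragm\'en--Lindel\"of principle and the Chernoff product formula. Innerness comes from the Christensen--Evans theorem, through decomposable maps and the binormal tensor product. Uniqueness uses spectral subspaces of the analytic generator of the modular group and spectra of tensor products of Banach space operators.

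We replace all three parts by the formula
\begin{equation*}
    F(0)=\int_\IR\frac{F(t+i/4)+F(t-i/4)}{\cosh 2\pi t}\,dt
\end{equation*}
for entire functions that are bounded on horizontal strips. It yields an identity in the Banach algebra $M\mathbin{\hat\otimes}M^\op$ (Lemma \ref{lem:key}), which we use twice. Evaluating a linear functional on it gives $\delta^\ast\delta=\cL_2$. Exponentiating it gives elements that fix $\Omega$ and lie in the cone generated by the tensors $x\otimes x^\ast$. On such elements the functional is bounded by $\frac12\norm{\cL_2}$, and this bound produces $\xi$. A second application of the formula gives uniqueness.

Several ingredients are borrowed. The formula is classical and occurs in the proof of Tomita's theorem \cite[Section 2.5]{BR87}. Its kernel appears in connection with KMS symmetry in \cite{Par05,VW26} and in work on quantum Gibbs samplers, for example \cite{CR25}. Lemma \ref{lem:key} lifts a computation of Park \cite[Section 3]{Par05} from $B(L^2(M))$ to the tensor product. The cone is familiar from the theory of self-polar forms and of the maximal tensor norm, see \cite{Pis20}. The GNS construction on a left ideal, the algebraic identity behind uniqueness and the ultraproduct argument follow \cite{VW23}, although no result of that article is assumed. The main new step is the proof of innerness. We know of no earlier one in this generality that avoids the Christensen--Evans theorem.

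Section \ref{sec:averages} contains the integral formula and its consequences in the tensor product. The theorem above is proved in Section \ref{sec:bounded}, and Section \ref{sec:unbounded} deals with unbounded generators.

\section{Averages over the Modular Group}\label{sec:averages}

In this section we prove the integral formula (Lemma \ref{lem:strip}) and the key identity (Lemma \ref{lem:key}). Neither involves the semigroup.

We begin with notation and standard facts from modular theory, for which we refer to \cite[Section 2.5]{BR87}. Inner products are linear in the second argument. We write $\Delta$, $J$ and $(\sigma_t)$ for the modular operator, conjugation and group of $\phi$. A \emph{correspondence} is a Hilbert space with commuting normal unital $\ast$-representations of $M$ and $M^\op$, written as left and right multiplication. The space $L^2(M)$ is a correspondence with $ay=Jy^\ast Ja$, and
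\begin{equation*}
    \Omega y=\Delta^{1/2}y\Omega,\qquad J(x\Omega y)=y^\ast\Omega x^\ast,\qquad \Delta^{it}(x\Omega y)=\sigma_t(x)\Omega\sigma_t(y).
\end{equation*}
The symmetric embedding $\iota\colon M\to L^2(M)$, $\iota(x)=\Delta^{1/4}x\Omega$, is a weak$^\ast$-to-weak continuous contraction with dense range. It satisfies
\begin{equation}\label{eq:iota}
    \ip{\iota(y^\ast),\iota(x)}=\ip{\Omega,x\Omega y},\qquad J\iota(x)=\iota(x^\ast),\qquad\Delta^{it}\iota(x)=\iota(\sigma_t(x)).
\end{equation}

Let $M_a$ be the unital $\ast$-algebra of entire analytic elements for $(\sigma_t)$. For $x\in M_a$ the function $z\mapsto\sigma_z(x)$ is holomorphic in norm and bounded on horizontal strips. For $x\in M$ the elements
\begin{equation}\label{eq:mollify}
    x_n=\sqrt{n/\pi}\int_\IR e^{-nt^2}\sigma_t(x)\,dt
\end{equation}
lie in $M_a$ and converge weak$^\ast$ to $x$. In particular, $\iota(M_a)$ is dense in $L^2(M)$. We abbreviate $x^\pm=\sigma_{\pm i/4}(x)$. The maps $x\mapsto x^\pm$ are mutually inverse algebra automorphisms of $M_a$, and
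\begin{equation*}
    (x^\pm)^\ast=(x^\ast)^\mp,\qquad\iota(x)=x^-\Omega=\Omega x^+.
\end{equation*}

\subsection{The Integral Formula}

Let $\mu$ be the measure $dt/\cosh(2\pi t)$ on $\IR$.

\begin{lemma}\label{lem:strip}
If $F$ is an entire function with values in a Banach space and $F$ is bounded on the strip $\abs{\Im z}\leq1/4$, then
\begin{equation*}
    F(0)=\int_\IR\bigl(F(t+i/4)+F(t-i/4)\bigr)\,d\mu(t).
\end{equation*}
In particular, $\mu(\IR)=1/2$.
\end{lemma}
\begin{proof}
The function $F(z)/\sinh(2\pi z)$ decays exponentially in the strip. Its only possible pole there is at $0$, with residue $F(0)/2\pi$. Integrate over the boundary of the strip and use $\sinh(2\pi(t\pm i/4))=\pm i\cosh(2\pi t)$.
\end{proof}

\subsection{The Key Identity}

Let $A=M\mathbin{\hat\otimes}M^\op$ be the projective tensor product of Banach spaces. It is a unital Banach $\ast$-algebra with
\begin{equation*}
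    (x\otimes y)(x'\otimes y')=xx'\otimes y'y,\qquad(x\otimes y)^\ast=x^\ast\otimes y^\ast,
\end{equation*}
and $(x\otimes y)\eta=x\eta y$ defines a contractive $\ast$-representation of $A$ on every correspondence. Hence
\begin{equation*}
    I=\{u\in A\mid u\Omega=0\}
\end{equation*}
is a closed left ideal. The formulas
\begin{equation*}
    \sigma_t(x\otimes y)=\sigma_t(x)\otimes\sigma_t(y),\qquad\theta(x\otimes y)=y^\ast\otimes x^\ast
\end{equation*}
define isometric $\ast$-automorphisms of $A$, the second one anti-linear and involutive. They preserve $I$, because $\sigma_t(u)\Omega=\Delta^{it}u\Omega$ and $\theta(u)\Omega=Ju\Omega$.

For $x\in M_a$ put
\begin{equation*}
    \partial x=x^-\otimes1-1\otimes x^+\in I.
\end{equation*}
The function $t\mapsto\sigma_t(\partial x)$ is bounded and norm continuous, and
\begin{equation}\label{eq:partial}
    \partial(xy)=(x^-\otimes1)\,\partial y+(1\otimes y^+)\,\partial x,\qquad\theta(\partial x)=-\partial(x^\ast).
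\end{equation}
For self-adjoint $v\in M_a$ we define, as a Bochner integral in $A$,
\begin{equation*}
    h_v=\int_\IR\sigma_t(\partial v)^\ast\sigma_t(\partial v)\,d\mu(t).
\end{equation*}
This is a self-adjoint element of $I$.

\begin{lemma}[Key identity]\label{lem:key}
For every self-adjoint $v\in M_a$ there is a self-adjoint $k\in M$ such that
\begin{equation*}
    h_v=k\otimes1+1\otimes k-v\otimes v.
\end{equation*}
\end{lemma}
\begin{proof}
Since $(\partial v)^\ast=v^+\otimes1-1\otimes v^-$, we have
\begin{equation*}
    (\partial v)^\ast\partial v=v^+v^-\otimes1+1\otimes v^+v^--v^+\otimes v^+-v^-\otimes v^-.
\end{equation*}
Apply $\sigma_t$ and integrate. The first two terms give $k\otimes1+1\otimes k$ with $k=\int\sigma_t(v^+v^-)\,d\mu(t)\geq0$. The last two give $-v\otimes v$, by Lemma \ref{lem:strip} for $F(z)=\sigma_z(v)\otimes\sigma_z(v)$.
\end{proof}

Let $P\subset A$ be the closed convex cone generated by the tensors $x\otimes x^\ast$ with $x\in M$. It contains $1$, and it is closed under multiplication because $(x\otimes x^\ast)(y\otimes y^\ast)=xy\otimes(xy)^\ast$.

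\begin{lemma}\label{lem:cone}
If $h$ is a finite sum of elements $h_v$ and $s\geq0$, then $e^{-sh}\in P$ and $e^{-sh}\Omega=\Omega$.
\end{lemma}
\begin{proof}
The second claim follows from $h\Omega=0$. By Lemma \ref{lem:key} we can write $h=k\otimes1+1\otimes k-r$ with $k=k^\ast\in M$ and $r\in P$. The Lie product formula in the Banach algebra $A$ gives
\begin{equation*}
    e^{-sh}=\lim_{n\to\infty}\bigl((e^{-sk/n}\otimes e^{-sk/n})\,e^{sr/n}\bigr)^n.
\end{equation*}
The factor $e^{-sk/n}\otimes e^{-sk/n}$ lies in $P$ by definition, and $e^{sr/n}$ does so by its power series.
\end{proof}

\section{Derivations for Bounded Generators}\label{sec:bounded}

In this section we construct the derivation (Theorem \ref{thm:existence}) and show that it is inner (Theorem \ref{thm:inner}) and unique (Theorem \ref{thm:unique}).

We first recall how $\cL_2$ is defined (compare \cite{Cip97}). A \emph{quantum Markov semigroup} is a point-weak$^\ast$ continuous semigroup $(\Phi_t)_{t\geq0}$ of normal unital completely positive maps on $M$ with $\Phi_0=\id$. A bounded linear map $\Psi$ on $M$ is \emph{KMS-symmetric} if $\ip{\iota(\Psi x),\iota(y)}=\ip{\iota(x),\iota(\Psi y)}$ for all $x,y\in M$. In that case $\norm{\iota(\Psi x)}^2\leq\norm{\iota(x)}\norm{\iota(\Psi^2x)}$, and iterating this estimate yields $\norm{\iota(\Psi x)}\leq\norm\Psi\norm{\iota(x)}$.

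So if all $\Phi_t$ are KMS-symmetric, then $T_t\iota=\iota\Phi_t$ defines a weakly, hence strongly, continuous semigroup of self-adjoint contractions $T_t=e^{-t\cL_2}$ on $L^2(M)$. The operator $\cL_2$ is positive, annihilates $\Omega$ and commutes with $J$. Taking $\Psi=\id-\Phi_t$ gives $\norm{1-T_t}\leq\norm{\id-\Phi_t}$, so $\cL_2$ is bounded if $(\Phi_t)$ is uniformly continuous.

Following \cite{VW23}, we call $(\cH,\cJ,\delta)$ a \emph{bounded first-order differential calculus} if $\cH$ is a correspondence, $\cJ$ is an anti-unitary involution on $\cH$, the operator $\delta\colon L^2(M)\to\cH$ is bounded, and (a)--(d) from the introduction hold.

\subsection{Existence and Innerness}

Throughout this subsection $(\Phi_t)$ is a KMS-symmetric quantum Markov semigroup such that $L=\cL_2$ is bounded. Each $T\in B(L^2(M))$ defines a functional $\omega_T$ on $A$, of norm at most $\norm T$, by
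\begin{equation*}
    \omega_T(x\otimes y)=\ip{\iota(y^\ast),T\iota(x)}.
\end{equation*}
It is normal in $x$ and in $y$ separately, and $\omega_1(u)=\ip{\Omega,u\Omega}$ by \eqref{eq:iota}. We set
\begin{equation*}
    K=\int_\IR\Delta^{-it}L\Delta^{it}\,d\mu(t),\qquad\omega=-\omega_K,
\end{equation*}
where the integral converges strongly. Then $0\leq K\leq\frac12\norm L$, $K\Omega=0$ and $KJ=JK$. In particular $\omega(1)=0$. By \eqref{eq:iota},
\begin{equation}\label{eq:average}
    \omega(u)=-\int_\IR\omega_L(\sigma_t(u))\,d\mu(t),\qquad u\in A.
\end{equation}
The operator $2K$ is the $\cV$-transform of $L$, but we shall not need this.

\begin{lemma}\label{lem:omega}
The functional $\omega$ satisfies
\begin{enumerate}[\indent (i)]
    \item $\omega(u^\ast)=\omega(\theta(u))=\overline{\omega(u)}$ for $u\in A$,
    \item $\omega(u^\ast u)\geq0$ for $u\in I$,
    \item $\omega((\partial v)^\ast\partial v)=\ip{\iota(v),L\iota(v)}$ for self-adjoint $v\in M_a$,
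    \item $0\leq-\omega(p)\leq\frac12\norm L\ip{\Omega,p\Omega}$ for $p\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On elementary tensors these identities follow from $KJ=JK$ and $K=K^\ast$, respectively.

(ii) For a finite sum $u=\sum_jx_j\otimes y_j$, complete positivity of $\Phi_s$ gives
\begin{equation*}
    \omega_{T_s}(u^\ast u)=\sum_{j,l}\ip{\Omega y_j,\Phi_s(x_j^\ast x_l)\Omega y_l}\geq0.
\end{equation*}
By continuity, $\omega_{T_s}(u^\ast u)\geq0$ for all $u\in A$. If $u\in I$, then $\omega_1(u^\ast u)=0$, and therefore
\begin{equation*}
    -\omega_L(u^\ast u)=\lim_{s\searrow0}s^{-1}\omega_{T_s}(u^\ast u)\geq0.
\end{equation*}
As $\sigma_t(I)=I$, the claim follows from \eqref{eq:average}.

(iii) By \eqref{eq:average}, the left side is $-\omega_L(h_v)$. Since $L=L^\ast$ and $L\Omega=0$, the functional $\omega_L$ vanishes on $k\otimes1$ and $1\otimes k$. So Lemma \ref{lem:key} gives $-\omega_L(h_v)=\omega_L(v\otimes v)=\ip{\iota(v),L\iota(v)}$.

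(iv) It suffices to consider $p=x\otimes x^\ast$. In this case $-\omega(p)=\ip{\iota(x),K\iota(x)}$ and $\ip{\Omega,p\Omega}=\norm{\iota(x)}^2$.
\end{proof}

\begin{theorem}\label{thm:existence}
There is a bounded first-order differential calculus $(\cH,\cJ,\delta)$ with $\delta^\ast\delta=L$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:omega}~(ii), the form $(u,w)\mapsto\omega(u^\ast w)$ is positive semidefinite on $I$. Let $\cG$ be the associated Hilbert space, and write $[u]$ for the image of $u\in I$. If $x\in M$ is a contraction and $c=(1-x^\ast x)^{1/2}$, then
\begin{equation*}
    \norm{[(x\otimes1)u]}^2+\norm{[(c\otimes1)u]}^2=\norm{[u]}^2,
\end{equation*}
and the second tensor factor can be treated in the same way. Hence $x[u]y=[(x\otimes y)u]$ defines commuting unital $\ast$-representations of $M$ and $M^\op$ on $\cG$. They are normal: the functionals $x\mapsto\omega(u^\ast(x\otimes1)w)$ and $y\mapsto\omega(u^\ast(1\otimes y)w)$ are normal for elementary tensors $u,w$, and thus for all $u,w\in A$ by norm approximation. So $\cG$ is a correspondence, and $u[w]=[uw]$ for $u\in A$, $w\in I$.

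By Lemma \ref{lem:omega}~(i), the formula $\cJ[u]=-[\theta(u)]$ defines an anti-unitary involution on $\cG$. It satisfies (a) because $\theta$ is multiplicative, and $\cJ[\partial x]=[\partial(x^\ast)]$ by \eqref{eq:partial}. Consequently $\ip{[\partial v],[\partial w]}$ is real for self-adjoint $v,w\in M_a$. So is $\ip{\iota(v),L\iota(w)}$, since $LJ=JL$. Lemma \ref{lem:omega}~(iii) therefore extends to $x=v+iw$, that is,
\begin{equation*}
    \norm{[\partial x]}^2=\ip{\iota(x),L\iota(x)},\qquad x\in M_a.
\end{equation*}
It follows that $\delta(\iota(x))=[\partial x]$ defines a bounded operator $\delta\colon L^2(M)\to\cG$ with $\delta^\ast\delta=L$ and $\cJ\delta=\delta J$.

For $x,y\in M_a$ we have $\iota(xy)=x^-\Omega y^+$, so \eqref{eq:partial} yields
\begin{equation*}
    \delta(x^-\Omega y^+)=x^-\delta(\Omega y^+)+\delta(x^-\Omega)y^+.
\end{equation*}
This is (c) for elements of $M_a$. Both sides of (c) are weak$^\ast$-to-weak continuous in each variable, so (c) holds in general.

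Finally, let $\cH\subset\cG$ be the closed linear span of the vectors $\delta(a)y$. It is invariant under the right action. By (c) it contains $x\delta(a)$ for $a\in\Omega M$, hence for all $a\in L^2(M)$, so it is invariant under the left action. By (a) and (b) it is then invariant under $\cJ$. Restricting to $\cH$ gives (d).
\end{proof}

When $\phi$ is a trace, the usual way to implement a bounded derivation is a fixed point argument over the unitary group of $M$, see for example \cite{Pet09}. The tensors $u\otimes u^\ast$ of unitaries then lie in $P$ and fix $\Omega$. For general $\phi$ they fix $\Omega$ only if $u$ is in the centralizer, which may be trivial. The elements $e^{-sh}$ of Lemma \ref{lem:cone} take their place.

\begin{theorem}\label{thm:inner}
For the calculus of Theorem \ref{thm:existence} there is $\xi\in\cH$ with $\norm\xi^2\leq\frac12\norm L$ such that $\delta(a)=x\xi-\xi y$ whenever $a=x\Omega=\Omega y$ with $x,y\in M$.
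\end{theorem}
\begin{proof}
We work in $\cG$. For a finite set $V$ of self-adjoint elements of $M_a$, consider the continuous convex function
\begin{equation*}
    Q_V(\eta)=\sum_{v\in V}\int_\IR\bigl\lVert[\sigma_t(\partial v)]-\sigma_t(\partial v)\eta\bigr\rVert^2\,d\mu(t),\qquad\eta\in\cG.
\end{equation*}
Put $h=\sum_{v\in V}h_v$, and for $s\geq0$ let
\begin{equation*}
    p_s=e^{-sh},\qquad f(s)=-\omega(p_s).
\end{equation*}
Lemma \ref{lem:cone} and Lemma \ref{lem:omega}~(iv) show that $0\leq f\leq\frac12\norm L$. Moreover $1-p_s\in I$, so we can define $\xi_s=[1-p_s]$. For $u\in I$ we have $[u]-u\xi_s=[up_s]$. Since $p_s$ is self-adjoint, this gives
\begin{equation*}
    Q_V(\xi_s)=\omega(p_shp_s)=f'(2s).
\end{equation*}
In particular $f$ is nondecreasing. As $f$ is also bounded, $\inf_sQ_V(\xi_s)=0$. On the other hand,
\begin{equation*}
    \norm{\xi_s}^2=\omega(1-2p_s+p_{2s})=2f(s)-f(2s)\leq f(s)\leq\tfrac12\norm L.
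\end{equation*}

Thus for every $V$ and every $\epsilon>0$ the weakly compact set
\begin{equation*}
    \{\eta\in\cG\mid\norm\eta^2\leq\tfrac12\norm L,\ Q_V(\eta)\leq\epsilon\}
\end{equation*}
is nonempty. These sets shrink as $V$ grows and $\epsilon$ decreases, so they have a common point $\xi$. The integrands in $Q_V(\xi)=0$ are continuous in $t$, hence they vanish at $t=0$. By linearity,
\begin{equation}\label{eq:inner}
    \delta(\iota(z))=[\partial z]=z^-\xi-\xi z^+,\qquad z\in M_a.
\end{equation}
The orthogonal projection onto $\cH$ commutes with both actions, so we may assume $\xi\in\cH$.

Now let $a=x\Omega=\Omega y$, and form $x_n$ and $y_n$ as in \eqref{eq:mollify}. Then $x_n\Omega=\Omega y_n$, since $\sigma_t(x)\Omega=\Delta^{it}a=\Omega\sigma_t(y)$. Therefore $z=x_n^+$ satisfies $z^-=x_n$ and $z^+=y_n$, and \eqref{eq:inner} reads $\delta(x_n\Omega)=x_n\xi-\xi y_n$. Taking weak limits completes the proof.
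\end{proof}

\subsection{Uniqueness}

Let $(\cH,\cJ,\delta)$ now be any bounded first-order differential calculus. For $x,y,z\in M_a$ put
\begin{equation*}
    D(x)=\delta(\iota(x)),\qquad\tau(x,y,z)=\ip{D(x^\ast),yD(z)}.
\end{equation*}
Properties (b) and (c) give
\begin{equation}\label{eq:D}
    \cJ D(x)=D(x^\ast),\qquad D(xy)=x^-D(y)+D(x)y^+.
\end{equation}

\begin{lemma}\label{lem:tau}
The trilinear form $\tau$ depends only on $\delta^\ast\delta$.
\end{lemma}
\begin{proof}
The bilinear form $B(\eta,\zeta)=\ip{\cJ\eta,\zeta}$ on $\cH$ is symmetric, and $B(\eta y,\zeta)=B(\eta,y\zeta)$ by (a). We have $\tau(x,y,z)=B(D(x),yD(z))$, while
\begin{equation*}
    E(x,y):=B(D(x),D(y))=\ip{\iota(x^\ast),\delta^\ast\delta\,\iota(y)}
\end{equation*}
depends only on $\delta^\ast\delta$. From \eqref{eq:D} we get $E(xy,z)=\tau(z,x^-,y)+\tau(x,y^+,z)$. Three instances of this identity are
\begin{align*}
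    E(x^+y,z^+)&=\tau(z^+,x,y)+\tau(x^+,y^+,z^+),\\
    E(yz^-,x^-)&=\tau(x^-,y^-,z^-)+\tau(y,z,x^-),\\
    E(z^+x^-,y)&=\tau(y,z,x^-)+\tau(z^+,x,y).
\end{align*}
Subtracting the third from the sum of the first two, we see that $\tau(x^+,y^+,z^+)+\tau(x^-,y^-,z^-)$ depends only on $\delta^\ast\delta$, for all $x,y,z\in M_a$.

Since $\abs{\tau(x,y,z)}\leq\norm\delta^2\norm x\norm y\norm z$, the function $F(w)=\tau(\sigma_w(x),\sigma_w(y),\sigma_w(z))$ is entire and bounded on horizontal strips. By the previous paragraph, $\delta^\ast\delta$ determines $F(t+i/4)+F(t-i/4)$ for every $t\in\IR$. By Lemma \ref{lem:strip} it determines $F(0)=\tau(x,y,z)$.
\end{proof}

\begin{theorem}\label{thm:unique}
If two bounded first-order differential calculi $(\cH_j,\cJ_j,\delta_j)$, $j=1,2$, satisfy $\delta_1^\ast\delta_1=\delta_2^\ast\delta_2$, then there is a unitary bimodule map $\Theta\colon\cH_1\to\cH_2$ with $\Theta\delta_1=\delta_2$ and $\Theta\cJ_1=\cJ_2\Theta$.
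\end{theorem}
\begin{proof}
Applying $\cJ_j$ to (d) and using normality of the left action, we find that the vectors $yD_j(z)$ with $y,z\in M_a$ span a dense subspace of $\cH_j$. Their inner products
\begin{equation*}
    \ip{yD_j(z),y'D_j(z')}=\tau_j(z^\ast,y^\ast y',z')
\end{equation*}
are independent of $j$ by Lemma \ref{lem:tau}. Hence $\Theta(yD_1(z))=yD_2(z)$ defines a unitary. By density and normality, it satisfies $\Theta\delta_1=\delta_2$ and intertwines the left actions of $M$.

The Leibniz rule in \eqref{eq:D} now gives $\Theta(D_1(z)y)=D_2(z)y$ for $y,z\in M_a$. As $\cJ_j(yD_j(z))=D_j(z^\ast)y^\ast$, it follows that $\Theta\cJ_1=\cJ_2\Theta$. Finally, $\Theta$ intertwines the right actions because $\eta y=\cJ_j(y^\ast\cJ_j\eta)$.
\end{proof}

\section{Derivations for Unbounded Generators}\label{sec:unbounded}

In this section we drop the assumption that $\cL_2$ is bounded. The passage from the bounded case is the one in \cite[Section 5]{VW23}, and we include it for completeness. As there, the actions on $\cH$ are not claimed to be normal.

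\begin{theorem}\label{thm:unbounded}
Let $(\Phi_t)$ be any KMS-symmetric quantum Markov semigroup on $M$. There are a Hilbert space $\cH$ with commuting unital $\ast$-representations of $M$ and $M^\op$, an anti-unitary involution $\cJ$ on $\cH$ and a closed operator $\delta\colon\dom(\cL_2^{1/2})\to\cH$ such that (a) and (b) hold and $\delta^\ast\delta=\cL_2$. If $x,y\in M$ and both $x\Omega$ and $\Omega y$ lie in $\dom(\cL_2^{1/2})$, then so does $x\Omega y$, and (c) holds for $x,y$.
\end{theorem}
\begin{proof}
The bounded operator $L_n=n(1-T_{1/n})$ is the $L^2$ generator of the KMS-symmetric quantum Markov semigroup
\begin{equation*}
    t\mapsto e^{-nt}\sum_{m=0}^\infty\frac{(nt)^m}{m!}\Phi_{m/n}.
\end{equation*}
Let $(\cH_n,\cJ_n,\delta_n)$ be its calculus from Theorem \ref{thm:existence}. By the spectral theorem, $\norm{\delta_n(a)}^2=\ip{a,L_na}$ increases to $\norm{\cL_2^{1/2}a}^2$ if $a\in\dom(\cL_2^{1/2})$, and to $\infty$ otherwise. The estimate
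\begin{equation*}
    \norm{\delta_n(x\Omega y)}\leq\norm x\norm{\delta_n(\Omega y)}+\norm{\delta_n(x\Omega)}\norm y,
\end{equation*}
which follows from (c), therefore proves the claim about $x\Omega y$.

Let $\cH$ be the Hilbert space ultraproduct of the $\cH_n$ along a free ultrafilter $\cU$ on $\IN$, with the actions and $\cJ$ defined componentwise. For $a\in\dom(\cL_2^{1/2})$ put $\delta(a)=(\delta_n(a))_\cU$. Then $\norm{\delta(a)}=\norm{\cL_2^{1/2}a}$, so $\delta$ is closed and $\delta^\ast\delta=\cL_2$. The domain of $\delta$ is invariant under $J$, and the identities (a)--(c) hold because they hold in each component.
\end{proof}

\end{document}
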